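\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\SN}{S_{\rm N}}

\begin{document}

\title{Gaussian Lower Envelope for the Joint Entropy and the Random-Phase Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kim, Kim, and Kang [arXiv:1001.2966] obtained the Leipnik joint entropy and its random-phase average for pure Gaussian wave packets of quadratic Hamiltonians. We show that their formulas extend to sharp lower bounds for all states of finite energy. For every such state, in any number of modes, there is one Gaussian state with the same von Neumann entropy whose Shannon entropy is no larger for any complete set of commuting quadratures. This yields the optimal position-momentum uncertainty relation at each value of the von Neumann entropy. It also proves, for finite energy, the many-quadrature conjecture of Kechrimparis and Weigert and the correlation-dependent conjecture of Walborn and Cerf. The change in time of the random-phase entropy is the same for all states, and it is not monotone for any oscillator of fixed mass whose frequency varies and stays away from zero.
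\end{abstract}

\maketitle

\section{Introduction}

The joint entropy of Leipnik \cite{leipnik}, $S=h(x)+h(p)-\ln 2\pi$, adds the Shannon entropies of position and momentum ($\hbar=1$). Dunkel and Trigger \cite{DT} found that it grows for a free packet of minimum uncertainty, and Garbaczewski \cite{garb} that it oscillates for a squeezed oscillator. Kim, Kim, and Kang \cite{KKK} evaluated it for all pure Gaussian packets, introduced its average over the squeeze angle, and asked whether this average increases for every quadratic Hamiltonian. For general states, Beckner and Bia{\l}ynicki-Birula and Mycielski \cite{BBM} proved $S\ge\ln(e/2)$, which is tight for pure states. The bound $S\ge\SN$ by the von Neumann entropy \cite{FL}, which has been extended to several measurements \cite{DPT}, is tight at high temperature. The optimal bound at every $\SN$ is known for the Wehrl entropy \cite{depalma} but, to our knowledge, not for $S$.

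Comparing different times or phases involves more than two quadratures, and less is known there. Kechrimparis and Weigert \cite{KW} conjectured that coherent states minimize the total entropy of $N$ equally spaced quadratures. Special cases were settled in Ref.~\cite{CL}. Recently Hu, Lian, and Yu \cite{HLY} found the optimal bound for four equally weighted quadratures by splitting them into two pairs. Pairing does not give the optimal bound for three. Walborn and Cerf \cite{WC} disproved the relation proposed in Ref.~\cite{HJC} for correlated $x$ and $p$, conjectured a replacement, and proved it up to an error of at most $\ln(5/4)$.

In this paper, we show that the quadrature entropies of any state of finite energy are all bounded from below by those of a single Gaussian state with the same $\SN$. The optimal bound on $S$, both conjectures, and the extension of Ref.~\cite{KKK} to non-Gaussian and mixed states follow from this fact. The main step compares the effects of a weak measurement on the Shannon and von Neumann entropies. The use of Fisher information goes back to Stam \cite{stam} and, for bosons, to K\"onig and Smith \cite{KS}, while conditioning on weak measurements is akin to stochastic localization \cite{eldan}. Varying a minimizer that is penalized by a thermal relative entropy is also the strategy of the recent proof of the entropy photon-number inequality \cite{epni}, and our last step adapts John's argument for extremal ellipsoids \cite{john}.

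\section{Quadrature Entropies for General States}

Let $R=(x_1,\dots,x_n,p_1,\dots,p_n)^T$, with $[R_a,R_b]=i\Omega_{ab}$. All states $\rho$ are assumed to have finite energy, $\Tr\rho R^TR<\infty$. We write $\gamma$ for the covariance matrix and $T=\tr\gamma$. The entropy $\SN(\rho)=-\Tr\rho\ln\rho$ defines a number $\nu_\rho\ge1/2$ by $\SN(\rho)=ng(\nu_\rho)$, where
\begin{equation}
g(\nu)=(\nu+\tfrac12)\ln(\nu+\tfrac12)-(\nu-\tfrac12)\ln(\nu-\tfrac12).
\end{equation}
Thus $\nu_\rho$ is the quadrature variance of the thermal state with the same entropy, and $\nu_\rho=1/2$ for pure states.

A {\it frame} is a real $n\times2n$ matrix $B$ of rank $n$ with $B\Omega B^T=0$. The components of $BR$ commute, and $h_\rho(B)=-\int q\ln q$ is the entropy of their joint density $q$. Since $h_\rho(CB)=h_\rho(B)+\ln|\det C|$ for invertible $C$, it suffices to study the compact set ${\cal B}$ of frames with $BB^T=1$. For these, the rows of $B$ and $B\Omega$ form an orthogonal symplectic matrix, so that
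\begin{equation}
B^TB+\Omega^TB^TB\,\Omega=1. \label{complete}
\end{equation}
Let ${\cal G}$ be the set of symmetric, positive definite, symplectic matrices.

Our main result is the following. {\it For every state $\rho$ there is a $G\in{\cal G}$ such that, for all frames $B$,}
\begin{equation}
h_\rho(B)\ge\frac12\ln\det\bigl(2\pi e\,\nu_\rho\,BGB^T\bigr). \label{env}
\end{equation}
The right side is the entropy of $BR$ in the Gaussian state of covariance $\nu_\rho G$, whose von Neumann entropy equals $\SN(\rho)$. We call this state a Gaussian envelope of $\rho$.

We shall deduce Eq.~(\ref{env}) from an uncertainty relation. {\it If finitely many $B_j\in{\cal B}$ and weights $w_j>0$ are balanced, meaning that}
\begin{equation}
\sum_jw_jB_j^TB_j=\frac12\,1_{2n}, \label{bal}
\end{equation}
{\it then every state satisfies}
\begin{equation}
\Phi(\rho)\equiv\sum_jw_jh_\rho(B_j)\ge\frac n2\ln(2\pi e\,\nu_\rho). \label{ur}
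\end{equation}
The trace of Eq.~(\ref{bal}) gives $\sum_jw_j=1$, so the thermal states $\gamma=\nu1_{2n}$ attain equality for every $\nu\ge1/2$.

We use three standard facts. The set ${\cal S}_E$ of states with $\Tr\rho R^TR\le E$ is compact in trace norm, and $\SN$ is continuous on it \cite{wehrl}. Thermal states maximize the entropy at fixed energy \cite{wehrl}, so
\begin{equation}
\SN(\rho)\le ng(T/2n). \label{maxent}
\end{equation}
Finally, Stam's inequality \cite{stam} and the Gaussian maximum-entropy bound state that
\begin{equation}
\frac n{I(B)}\le\frac{e^{2h_\rho(B)/n}}{2\pi e}\le\frac{\tr B\gamma B^T}n, \label{stam}
\end{equation}
where $I(B)=4\int|\nabla\sqrt q|^2$ is the Fisher information.

Let $e_k$ be a complete eigenbasis of $\rho$ with eigenvalues $\lambda_k$. Purify $\rho$ as $\Psi=\sum_k\sqrt{\lambda_k}\,e_k\otimes f_k$, with $f_k$ the standard basis of $\ell^2$. For $B\in{\cal B}$ we use the representation in which $BR$ is multiplication by $y\in\mathbb R^n$ and $P=B\Omega R=-i\nabla$. Then $\Psi(y)$ is an $\ell^2$-valued function with $y\Psi,\nabla\Psi\in L^2$, and $q(y)=\|\Psi(y)\|^2$.

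The entropy $h_\rho(B)$ is finite and continuous on ${\cal S}_E\times{\cal B}$. Indeed, $\int|y|^2q$ and $\int|\nabla\sqrt q|^2$ are at most $E$. The H\"older and Sobolev inequalities then bound $\int q^{1\pm2s}$ uniformly for some small $s>0$. Trace-norm convergence gives $q_i\to q$ in $L^1$, and hence $\int|q_i-q|^{1\pm s}\to0$ by interpolation. As $|q\ln q|\le{\rm const}\,(q^{1-s}+q^{1+s})$, the entropies converge. A change of $B$ amounts to a unitary that preserves ${\cal S}_E$ and depends strongly continuously on $B$.

Displacements do not change $\Phi$, $\SN$, or $T$, so we take $\langle R\rangle=0$. For a real linear combination $A$ of the $R_a$, put $A_{kl}=\langle e_k,Ae_l\rangle$ if $\lambda_l>0$, and $A_{kl}=A_{lk}^*$ if $\lambda_k>0$. Pairs with $\lambda_k=\lambda_l=0$ are omitted from all sums. Define
\begin{eqnarray}
\tau_{kl}&=&\frac{\lambda_k-\lambda_l}{\lambda_k+\lambda_l},\quad
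\mu_{kl}=\frac{\lambda_k+\lambda_l}2\sum_a|(R_a)_{kl}|^2,\nonumber\\
Q&=&\sum_{kl}\mu_{kl}\tau_{kl}^2\ \le\ \sum_{kl}\mu_{kl}=T. \label{QT}
\end{eqnarray}
We also need the real quadratic form
\begin{equation}
J(v)=\int_{q>0}\frac{[{\rm Re}\langle\Psi(y),v(y)\rangle]^2}{q(y)}\,dy\le\|v\|^2,
\end{equation}
in terms of which $I(B)=4\sum_{b=1}^nJ(iP_b\Psi)$.

The Fisher information is bounded by its quantum counterpart \cite{BC}, and we recall the argument. For any Hermitian $W$ of finite rank on $\ell^2$, ${\rm Re}\langle\Psi(y),iW\Psi(y)\rangle=0$, so $J(iA\Psi)\le\|(A-W)\Psi\|^2$. Choose $\langle f_l,Wf_k\rangle=2\sqrt{\lambda_k\lambda_l}A_{kl}/(\lambda_k+\lambda_l)$ for $k,l\le L$, and zero otherwise. For $k,l\le L$, the coefficient of $e_k\otimes f_l$ in $(A-W)\Psi$ is $-\tau_{kl}\sqrt{\lambda_l}A_{kl}$. Letting $L\to\infty$ gives
\begin{equation}
J(iA\Psi)\le\sum_{kl}\frac{\lambda_k+\lambda_l}2\,\tau_{kl}^2|A_{kl}|^2 .
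\end{equation}
The right side is a quadratic form in $A$ with trace $Q$. The frames $B_j\Omega$ also satisfy Eq.~(\ref{bal}), and therefore
\begin{equation}
\sum_jw_jI(B_j)\le2Q,\quad\sum_jw_j\tr B_j\gamma B_j^T=\frac T2. \label{sums}
\end{equation}
With Eq.~(\ref{stam}) and the concavity of the logarithm, this yields
\begin{equation}
\frac n2\ln\frac{\pi en}Q\le\Phi\le\frac n2\ln\frac{\pi eT}n. \label{sandwich}
\end{equation}
In particular, $QT\ge n^2$.

We now measure $A=R_a$ weakly, with the Kraus operators
\begin{equation}
M_\pm=\frac{\cos\epsilon A\pm\sin\epsilon A}{\sqrt2},\quad M_\pm^2=\frac{1\pm V}2,
\end{equation}
where $V=\sin2\epsilon A$. The probabilities and conditional states are given by $\pi_\pm\rho_\pm=M_\pm\rho M_\pm$, and $\langle A\rangle=0$ implies $\pi_\pm=1/2+o(\epsilon)$. If the outcome is discarded, the state becomes
\begin{equation}
\bar\rho=\sum_\pm\pi_\pm\rho_\pm=\frac12\sum_\pm e^{\pm i\epsilon A}\rho\,e^{\mp i\epsilon A}. \label{kick}
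\end{equation}
These states all have finite energy. Suppose the outcome is kept with probability $\eta\in(0,1)$. The mean change of a functional $F$, summed over the $2n$ choices of $A$ and rescaled, is
\begin{eqnarray}
{\cal D}F&=&\frac1{\epsilon^2}\sum_a\Bigl[(1-\eta)F(\bar\rho)\nonumber\\
&&+\,\eta\sum_\pm\pi_\pm F(\rho_\pm)-F(\rho)\Bigr].
\end{eqnarray}
Let $\ell(\tau)=\tau^{-1}{\rm artanh}\,\tau$. This function is even and increases with $|\tau|$ from $\ell(0)=1$ to $\ell(\pm1)=\infty$. We claim that, as $\epsilon\to0$,
\begin{eqnarray}
\lim{\cal D}T&=&2n-4\eta\tr\gamma^2, \label{dT}\\
\lim{\cal D}\Phi&\le&Q-\eta T, \label{dPhi}\\
\liminf{\cal D}\SN&\ge&2\ell(\sqrt\eta)\,(Q-\eta T). \label{dS}
\end{eqnarray}
The proof of Eq.~(\ref{ur}) rests on the appearance of the same quantity $Q-\eta T$ in the last two lines.

First, we treat the variance. By Eq.~(\ref{kick}), $\bar\rho$ has zero mean and $T(\bar\rho)=T+\epsilon^2$. If $d_\pm$ is the mean of $R$ in $\rho_\pm$, then $\sum_\pm\pi_\pm T(\rho_\pm)=T(\bar\rho)-\sum_\pm\pi_\pm|d_\pm|^2$. Since $[R_b,M_\pm]$ is $i$ times a real bounded function of $A$,
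\begin{equation}
\pi_\pm(d_\pm)_b={\rm Re}\langle M_\pm^2\Psi,R_b\Psi\rangle=\pm\epsilon\gamma_{ab}+o(\epsilon).
\end{equation}
Hence $\sum_\pm\pi_\pm|d_\pm|^2=4\epsilon^2(\gamma^2)_{aa}+o(\epsilon^2)$, which gives Eq.~(\ref{dT}).

Second, we treat the quadrature entropies. Fix $B\in{\cal B}$. For $\zeta=1$ or $i$, put $c_\epsilon=\cos(\epsilon A)\Psi$ and $v_\epsilon=\zeta\epsilon^{-1}\sin(\epsilon A)\Psi$. These converge in $L^2$ to $\Psi$ and $v=\zeta A\Psi$. Let $q_\pm(y)=\|c_\epsilon(y)\pm\epsilon v_\epsilon(y)\|^2$. For either $\zeta$, the mean $\bar q=(q_++q_-)/2$ is the density of $BR$ in $\bar\rho$. Writing $h[q]=-\int q\ln q$ also for unnormalized $q$, we have
\begin{equation}
h[\bar q]-\frac12\sum_\pm h[q_\pm]=\int\bar q\,\phi\Bigl(\frac{2\epsilon\,{\rm Re}\langle c_\epsilon,v_\epsilon\rangle}{\bar q}\Bigr)dy, \label{JS}
\end{equation}
where $\phi(s)=\frac12\sum_\pm(1\pm s)\ln(1\pm s)$. This function satisfies $0\le\phi(s)\le s^2$ on $[-1,1]$, and $\phi(s)=s^2/2+O(s^4)$.

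After division by $\epsilon^2$, the integrand in Eq.~(\ref{JS}) is at most $4\|v_\epsilon(y)\|^2$, and this majorant converges in $L^1$. Every sequence $\epsilon\to0$ has a subsequence along which $c_\epsilon$ and $v_\epsilon$ converge almost everywhere. Where $q>0$, the divided integrand then tends to $2[{\rm Re}\langle\Psi,v\rangle]^2/q$. Where $q=0$ it tends to zero almost everywhere, because the gradient of an $H^1$ function vanishes almost everywhere on its zero set \cite{LL}, so that $v=0$ there. By dominated convergence, Eq.~(\ref{JS}) equals $2\epsilon^2J(\zeta A\Psi)+o(\epsilon^2)$.

For $\zeta=i$, the $q_\pm$ are translates of $q$. For $\zeta=1$, they are $2\pi_\pm$ times the densities in $\rho_\pm$, and $\sum_\pm\pi_\pm\ln2\pi_\pm=o(\epsilon^2)$. Thus, up to $o(\epsilon^2)$,
\begin{eqnarray}
h_{\bar\rho}(B)&=&h_\rho(B)+2\epsilon^2J(iA\Psi),\nonumber\\
\sum_\pm\pi_\pm h_{\rho_\pm}(B)&=&h_{\bar\rho}(B)-2\epsilon^2J(A\Psi).
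\end{eqnarray}
Since $J$ is quadratic, the sum over $A=R_a$ can be taken over the rotated components $y_b,P_b$ instead. Using $J(iy_b\Psi)=0$, $J(y_b\Psi)=\langle y_b^2\rangle$, and $J(P_b\Psi)\ge0$, we find
\begin{equation}
\lim{\cal D}h(B)\le\frac12I(B)-2\eta\tr B\gamma B^T.
\end{equation}
Equation (\ref{dPhi}) now follows from Eq.~(\ref{sums}).

Third, we treat the von Neumann entropy, beginning with the discarded outcome. The difference $\SN(\bar\rho)-\SN(\rho)$ is the mean relative entropy of the two displaced states in Eq.~(\ref{kick}) with respect to $\bar\rho$. It therefore cannot increase under a channel \cite{lindblad}. Let $\Pi$ project onto $e_1,\dots,e_L$, take $s>0$, and apply the channel
\begin{equation}
X\mapsto\frac{\bigl(\Pi X\Pi\oplus\Tr[(1-\Pi)X]\bigr)+s(\Tr X)1_{L+1}}{1+(L+1)s}.
\end{equation}
The image of $\rho$ is a positive definite diagonal matrix. Since $A\sqrt\rho$ is Hilbert-Schmidt, the displaced states are differentiable in trace norm, and their derivatives have the entries $\pm i(\lambda_l-\lambda_k)A_{kl}$. Expanding the entropy of the finite matrices to second order gives
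\begin{eqnarray}
&&\liminf\frac{\SN(\bar\rho)-\SN(\rho)}{\epsilon^2}\nonumber\\
&&\quad\ge\sum_{k,l\le L}\frac{(\lambda_k-\lambda_l)|A_{kl}|^2}{2[1+(L+1)s]}\ln\frac{\lambda_k+s}{\lambda_l+s}.
\end{eqnarray}
All terms are nonnegative. Letting $s\to0$ and then $L\to\infty$, we obtain
\begin{equation}
\liminf\sum_a\frac{\SN(\bar\rho)-\SN(\rho)}{\epsilon^2}\ge2\sum_{kl}\mu_{kl}\tau_{kl}^2\ell(\tau_{kl}), \label{Sgain}
\end{equation}
where the right side may be infinite.

When the outcome is kept, $2\pi_\pm\rho_\pm$ has the same nonzero eigenvalues as $K_\pm=\rho\pm\sqrt\rho\,V\sqrt\rho$. Since $\sum_\pm\pi_\pm\ln2\pi_\pm\ge0$, the loss $\SN(\rho)-\sum_\pm\pi_\pm\SN(\rho_\pm)$ is at most
\begin{equation}
\chi=\SN(\rho)-\frac12\sum_\pm\SN(K_\pm),
\end{equation}
where $\SN(K)=-\Tr K\ln K$. For a positive trace-class $K$ of finite entropy, integration eigenvalue by eigenvalue gives
\begin{eqnarray}
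\int_0^\Lambda\ln\det(1+K/s)\,ds&=&\SN(K)+\ln(e\Lambda)\Tr K\nonumber\\
&&+\,O(1/\Lambda).
\end{eqnarray}
Put $C_s=\rho(\rho+s)^{-1}$ and $Y_s=C_s^{1/2}VC_s^{1/2}$, so that $\|Y_s\|<1$. Then $\det(1+K_\pm/s)=\det(1+\rho/s)\det(1\pm Y_s)$. The trace terms cancel in $\chi$, leaving
\begin{equation}
\chi=\sum_{j\ge1}\frac1{2j}\int_0^\infty\Tr Y_s^{2j}\,ds. \label{series}
\end{equation}

The nonzero eigenvalues of $Y_s$ are those of $C_sV$. Weyl's inequality between eigenvalues and singular values, followed by the Lieb-Thirring trace inequality \cite{araki}, gives
\begin{equation}
\Tr Y_s^{2j}\le\Tr(C_sV^2C_s)^j\le\Tr C_s^{2j}V^{2j}.
\end{equation}
As $\int_0^\infty C_s^{2j}ds=\rho/(2j-1)$, the terms with $j\ge2$ in Eq.~(\ref{series}) add up to at most $\Tr\rho V^4$. This is $o(\epsilon^2)$ by dominated convergence, since $V^4\le4\epsilon^2A^2$. The term $j=1$ equals
\begin{equation}
\frac14\sum_{kl}(\lambda_k+\lambda_l)(1-\tau_{kl}^2)\ell(\tau_{kl})|V_{kl}|^2,
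\end{equation}
where $(1-\tau^2)\ell(\tau)$ lies in $[0,1]$ and is zero at $\tau=\pm1$. Because $\epsilon^{-1}V\sqrt\rho\to2A\sqrt\rho$ in Hilbert-Schmidt norm,
\begin{equation}
\lim\sum_a\frac\chi{\epsilon^2}=2\sum_{kl}\mu_{kl}(1-\tau_{kl}^2)\ell(\tau_{kl}). \label{Sloss}
\end{equation}
Combining the gain (\ref{Sgain}) and the loss (\ref{Sloss}) with the weights $1-\eta$ and $\eta$, we find
\begin{equation}
\liminf{\cal D}\SN\ge2\sum_{kl}\mu_{kl}(\tau_{kl}^2-\eta)\ell(\tau_{kl}).
\end{equation}
The monotonicity of $\ell$ gives $(\tau^2-\eta)[\ell(\tau)-\ell(\sqrt\eta)]\ge0$. With Eq.~(\ref{QT}), this proves Eq.~(\ref{dS}).

We can now prove Eq.~(\ref{ur}). Fix $\nu>1/2$ and $\kappa>0$, set $\eta=1/(4\nu^2)$ and $\ell_0=\ell(\sqrt\eta)$, and consider
\begin{equation}
F=\Phi-\frac{1+\kappa}{2\ell_0}\SN+\frac\kappa{4\nu}T.
\end{equation}
By Eqs.~(\ref{maxent}), (\ref{QT}), and (\ref{sandwich}), the first two terms decrease at most logarithmically in $T$, so $F\to\infty$ as $T\to\infty$. Restricting to states of zero mean, compactness and continuity give a state $\rho_*$ that minimizes $F$. By displacement invariance it minimizes $F$ among all states, so ${\cal D}F\ge0$ at $\rho_*$. Equations (\ref{dT})--(\ref{dS}) then give, after division by $\kappa$,
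\begin{equation}
Q-\eta T\le\frac{2n-4\eta\tr\gamma^2}{4\nu}.
\end{equation}
Write $T=2n\nu z$. From $\tr\gamma^2\ge T^2/2n$ and $QT\ge n^2$, it follows that
\begin{equation}
\frac1z\le\frac{2\nu Q}n\le1+z-z^2=\frac1z-\frac{(1-z)^2(1+z)}z.
\end{equation}
Hence $z=1$, so that $T=2n\nu$ and $Q=n/2\nu$ at $\rho_*$. Equations (\ref{maxent}) and (\ref{sandwich}) now give $\SN(\rho_*)\le ng(\nu)$ and $\Phi(\rho_*)\ge\frac n2\ln(2\pi e\nu)$. Thus the thermal state of variance $\nu$ also minimizes $F$. Letting $\kappa\to0$, we obtain for every state
\begin{equation}
\Phi(\rho)\ge\frac n2\ln(2\pi e\nu)+\frac{\SN(\rho)-ng(\nu)}{2\ell_0}.
\end{equation}
For a mixed state we choose $\nu=\nu_\rho$, and for a pure state we let $\nu\to1/2$. This proves Eq.~(\ref{ur}).

To derive the envelope (\ref{env}), let $\Theta(G,B)$ be its right side minus its left side. This quantity is unchanged by $B\to CB$. Let $\Theta(G)$ be its maximum over $B\in{\cal B}$, a continuous function of $G$. Every $G\in{\cal G}$ has the form $O^T{\rm diag}(e^{2r_b},e^{-2r_b})O$, with $O$ orthogonal symplectic and $r_b\ge0$ \cite{arvind}. Taking for $B$ the first $n$ rows of $O$ shows that $\Theta(G)\ge\sum_br_b-{\rm const}$. Hence $\Theta$ attains its minimum at some $G_*$. The canonical transformation $R\to G_*^{-1/2}R$ preserves $\SN$ and permutes both the frames and ${\cal G}$, so we may assume $G_*=1$.

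Let ${\cal C}\subset{\cal B}$ be the compact set on which $\Theta(1,B)=\Theta(1)$. By Eq.~(\ref{complete}), each matrix $B^TB-\frac12$ belongs to the space of symmetric matrices that anticommute with $\Omega$. Every $Z$ in this space is traceless and has $e^{sZ}\in{\cal G}$ for real $s$. Suppose that zero is not in the convex hull of $\{B^TB-\frac12:B\in{\cal C}\}$. Separation then gives such a $Z$ with $\tr BZB^T\le-1$ on an open neighborhood of ${\cal C}$. Outside this neighborhood, $\Theta(1,B)$ stays below $\Theta(1)$ by a positive constant. Since
\begin{equation}
\Theta(e^{sZ},B)=\Theta(1,B)+\frac s2\tr BZB^T+O(s^2)
\end{equation}
uniformly on ${\cal B}$, we would have $\Theta(e^{sZ})<\Theta(1)$ for small $s>0$, a contradiction. So ${\cal C}$ contains a finite balanced family. Averaging over it and using Eq.~(\ref{ur}) gives $\Theta(1)=\frac n2\ln(2\pi e\nu_\rho)-\Phi(\rho)\le0$, which proves Eq.~(\ref{env}).

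It follows that, for arbitrary frames and positive weights, the infimum of $\sum_jw_jh_\rho(B_j)$ at fixed $\SN$ equals the infimum over the Gaussian states of covariance $\nu_\rho G$. For one mode, let $X_\varphi=x\cos\varphi+p\sin\varphi$. The condition (\ref{bal}) reads $\sum_jw_j=1$ and $\sum_jw_je^{2i\varphi_j}=0$. Hence, for every $N\ge3$,
\begin{equation}
\frac2N\sum_{j=1}^Nh(X_{2\pi j/N})\ge\ln(2\pi e\nu_\rho)\ge\ln(\pi e). \label{polygon}
\end{equation}
The outer inequality is the conjecture of Kechrimparis and Weigert \cite{KW}. For $N=3$, adding the pairwise relations gives only $\ln(\sqrt3\pi e/2)$.

\section{Joint Entropy for Non-Gaussian States}

We now take one mode with the Hamiltonian
\begin{equation}
H(t)=\frac{p^2}{2m(t)}+\frac{m(t)\omega^2(t)}2x^2-f(t)x. \label{ham}
\end{equation}
As in Ref.~\cite{KKK}, let $u_0$ solve $(m\dot u)^{\textstyle\cdot}+m\omega^2u=0$ with $m(u\dot u^*-\dot uu^*)=i$. Up to $c$-numbers, which do not affect entropies, the Heisenberg operators are
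\begin{equation}
x(t)=u_0a+u_0^*a^\dagger,\quad p(t)=m(\dot u_0a+\dot u_0^*a^\dagger),
\end{equation}
with a constant annihilation operator $a$. Let $h(\varphi)$ be the entropy of $(e^{-i\varphi}a+e^{i\varphi}a^\dagger)/\sqrt2$ in the initial state $\rho$. By scaling,
\begin{eqnarray}
S(t)&=&h(-\arg u_0)+h(-\arg\dot u_0)-\ln2\pi\nonumber\\
&&+\ln\bigl(2m|u_0\dot u_0|\bigr). \label{exact}
\end{eqnarray}
Equation (\ref{env}) provides $r\ge0$ and $\vartheta$ such that, for all $\varphi$,
\begin{equation}
e^{2h(\varphi)}\ge2\pi e\nu_\rho\bigl|\cosh r+e^{i(2\varphi-\vartheta)}\sinh r\bigr|^2. \label{env1}
\end{equation}
With $u=u_0\cosh r+e^{-i\vartheta}u_0^*\sinh r$, we conclude that
\begin{equation}
S(t)\ge\ln\Bigl(\frac e2\Bigr)+\ln\bigl(2m|u\dot u|\bigr)+\ln(2\nu_\rho) \label{joint}
\end{equation}
at all times. The first two terms are exactly the joint entropy of the Gaussian packet with parameters $(r,\vartheta)$ in Ref.~\cite{KKK}. The entropy curve of any state therefore lies above one of those curves, raised by $\ln(2\nu_\rho)$. Every Gaussian state is its own envelope and attains equality at all times.

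First, we keep only the dependence on $\SN$. The Wronskian condition gives $2m|u\dot u|\ge1$, so
\begin{equation}
S\ge\ln(e\nu_\rho). \label{mixed}
\end{equation}
For $n$ modes, Eq.~(\ref{ur}) likewise gives $h(x)+h(p)\ge n\ln(2\pi e\nu_\rho)$. Thermal states attain equality at every temperature. For mixed states the bound is strictly larger than $\ln(e/2)$ \cite{BBM}. It is always strictly larger than $\SN$ \cite{FL}, because $g(\nu)=\int_{\nu-1/2}^{\nu+1/2}\ln(es)\,ds<\ln(e\nu)$.

Second, we include the position-momentum correlation. Walborn and Cerf \cite{WC} introduced $\delta(\gamma)=\sqrt{\gamma_{xx}\gamma_{pp}}-|\gamma_{xp}|$. It is the least variance of $(cx\pm p/c)/\sqrt2$ over $c>0$ and both signs, so it is nondecreasing in $\gamma$. Let $\Gamma=\nu_\rho G$. Equation (\ref{env}) and the upper bound in Eq.~(\ref{stam}) imply $\Gamma\le\gamma$. Since $\det\Gamma=\nu_\rho^2$, we also have $\delta(\Gamma)\le\nu_\rho$ and $2\sqrt{\Gamma_{xx}\Gamma_{pp}}=\delta(\Gamma)+\nu_\rho^2/\delta(\Gamma)$. The last expression decreases with $\delta(\Gamma)$ on $(0,\nu_\rho]$. Hence $S\ge\ln(e\sqrt{\Gamma_{xx}\Gamma_{pp}})$ gives
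\begin{equation}
S\ge\ln\Bigl(\frac e2\Bigr)+\ln\Bigl(d+\frac{\nu_\rho^2}d\Bigr),\quad d=\min\{\delta(\gamma),\nu_\rho\}. \label{wc}
\end{equation}
The right side increases with $\nu_\rho$. Replacing $\nu_\rho$ by $1/2$ gives the relation conjectured in Eq.~(7) of Ref.~\cite{WC}. The stronger form (\ref{wc}) is an equality for every Gaussian state, pure or mixed.

\section{Random-Phase Entropy}

The rotation $\rho\to e^{i\alpha a^\dagger a/2}\rho\,e^{-i\alpha a^\dagger a/2}$ replaces $h(\varphi)$ by $h(\varphi-\alpha/2)$, and it shifts the squeeze angle of a Gaussian packet by $\alpha$. We therefore define the random-phase entropy $\overline S(t)$ of any state as the average of $S(t)$ over $\alpha\in[0,2\pi)$. For Gaussian packets this is the definition of Ref.~\cite{KKK}. Since $h$ has period $\pi$, Eq.~(\ref{exact}) gives
\begin{equation}
\overline S(t)=\frac2\pi\int_0^\pi h(\varphi)\,d\varphi-\ln2\pi+\ln\bigl(2m|u_0\dot u_0|\bigr). \label{rp}
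\end{equation}
The squeeze parameter extends to any state through its smallest quadrature entropy,
\begin{equation}
r_\rho=\max\Bigl\{0,\ \frac12\ln(2\pi e\nu_\rho)-\min_\varphi h(\varphi)\Bigr\}.
\end{equation}
Then, {\it for every state and every Hamiltonian (\ref{ham}),}
\begin{eqnarray}
\overline S(t)&\ge&\ln\Bigl(\frac e2\Bigr)+\ln\Bigl(\frac{\cosh2r_\rho+1}2\Bigr)\nonumber\\
&&+\ln\bigl(2m|u_0\dot u_0|\bigr)+\ln(2\nu_\rho). \label{rpbound}
\end{eqnarray}
To see this, insert Eq.~(\ref{env1}) into Eq.~(\ref{rp}). The mean of $\ln|\cosh r+e^{i\alpha}\sinh r|$ over $\alpha$ is $\ln\cosh r$, and $r\ge r_\rho$ because the modulus is at least $e^{-r}$. Every Gaussian state has $r_\rho=r$ and attains equality, so the bound is optimal for each pair $(r_\rho,\nu_\rho)$. For pure Gaussian states it reduces to the formula of Ref.~\cite{KKK}.

The phase need not be uniformly distributed. The concavity of the logarithm gives $\ln|\cosh r+e^{i\alpha}\sinh r|\ge r\cos\alpha$. For any distribution with $\langle e^{i\alpha}\rangle=0$, such as three equally spaced phases, Eqs.~(\ref{exact}) and (\ref{env1}) thus yield
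\begin{equation}
\langle S(t)\rangle\ge\ln(e\nu_\rho)+\ln\bigl(2m|u_0\dot u_0|\bigr),
\end{equation}
with equality for the thermal states of $a^\dagger a$.

We finally turn to monotonicity. With $\xi=m\,d|u_0|^2/dt$, the Wronskian condition gives $2mu_0^*\dot u_0=\xi-i$, and Eq.~(\ref{rp}) becomes
\begin{equation}
\overline S(t)-\overline S(0)=\frac12\ln\frac{1+\xi^2(t)}{1+\xi^2(0)}. \label{change}
\end{equation}
This change is the same for all states. The analogous independence of the level was noted for the joint entropy of number states in Ref.~\cite{andr}. Thus $\overline S$ is nondecreasing exactly when $|\xi|$ is. For the solutions $u_0$ chosen in Ref.~\cite{KKK}, $\xi=t/m$ for the free particle, and $\xi$ is constant for the harmonic and Caldirola-Kanai oscillators. In these three systems $\overline S$ is nondecreasing on $t\ge0$ for every state.

In general, however, the question of Ref.~\cite{KKK} has a negative answer. Let $m$ be constant, and let $\omega(t)$ be continuous and bounded below by a positive number on $t\ge0$. Then, {\it for any state and any choice of $u_0$, $\overline S$ is nondecreasing on $t\ge0$ only if $\omega$ is constant.} Indeed, $b=|u_0|>0$ obeys the Ermakov equation
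\begin{equation}
\ddot b+\omega^2b=\frac1{4m^2b^3}. \label{ermakov}
\end{equation}
Suppose that $|\xi|$ is nondecreasing and $\xi(t_1)\ne0$. For $t\ge t_1$, the function $\xi=m\,d(b^2)/dt$ then keeps its sign and stays away from zero. A negative sign would make $b^2$ negative in finite time. A positive sign gives $b\to\infty$, hence $\ddot b\to-\infty$ by Eq.~(\ref{ermakov}), which contradicts $\dot b>0$. So $\xi$ vanishes identically, $b$ is constant, and Eq.~(\ref{ermakov}) makes $\omega$ constant.

\section{Conclusion}

We have shown that every state of finite energy has a Gaussian envelope (\ref{env}) with the same von Neumann entropy. The optimal uncertainty relation for any positively weighted family of complete quadrature measurements is thereby reduced to a minimization over Gaussian covariance matrices. This gives the many-quadrature relation (\ref{polygon}), the mixed-state relation (\ref{mixed}), and the correlation-dependent relation (\ref{wc}).

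For quadratic Hamiltonians, the Gaussian formulas of Ref.~\cite{KKK} become the sharp lower bounds (\ref{joint}) and (\ref{rpbound}) for non-Gaussian and mixed states. By Eq.~(\ref{change}), the growth of the random-phase entropy is decided by the classical solution $u_0$ alone, and it fails to be monotone for the modulated oscillators above. We have not classified all states that attain equality in Eq.~(\ref{ur}), nor treated states of infinite energy. Whether a similar envelope exists for R\'enyi entropies is left open.

\end{document}
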